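\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\symm}{\mathbf{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\sP}{\#\mathsf{P}}
\DeclareMathOperator{\sur}{sur}

\title[Hardness of $K$-theoretic Schubert calculus]{Degrees of Grothendieck polynomials and hardness of $K$-theoretic Schubert calculus}
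\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is $\NP$-hard to decide whether a Schubert structure constant in the $K$-theory of the complete flag variety is nonzero, and $\sP$-hard to compute one. Both statements hold for permutations given in one-line notation, and both extend to the other classical types. Unless $\NP=\RP$, this separates $K$-theory from cohomology, where vanishing can be decided in probabilistic polynomial time. The proof uses degree bounds for set-valued tableaux to realize the number of solutions of an exact cover problem as a single structure constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question in Schubert calculus is to decide when a \emph{structure constant} is nonzero. In cohomology, this question has turned out to be tractable. For Grassmannians, the saturation theorem of A.~Knutson and T.~Tao \cite{KT} reduces the vanishing of Littlewood--Richardson coefficients to linear programming (see \cite{DLM,MNS,BI}), and the same is true equivariantly \cite{ARY}. For complete flag varieties, K.~Purbhoo \cite{Purbhoo} gave a criterion in terms of tangent spaces. I.~Pak and C.~Robichaux placed the vanishing problem in the polynomial hierarchy under the generalized Riemann hypothesis \cite{PR1}, and then solved it in probabilistic polynomial time \cite{PR2}.

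We study the same question in \emph{$K$-theory}. The structure sheaves of Schubert varieties give a basis $\{[\OO^w]\}_{w\in\symm_M}$ of the Grothendieck ring of the flag variety $\Fl_M$, represented by the \emph{Grothendieck polynomials} of \cite{LascouxSch}. Write
\begin{equation}\label{eq:constants}
[\OO^u]\cdot[\OO^v]=\sum_{w\in \symm_M}(-1)^{\ell(w)-\ell(u)-\ell(v)}\,c_{u,v}^w\,[\OO^w].
\end{equation}
M.~Brion \cite{Brion} proved that $c_{u,v}^w\geq 0$. When $\ell(w)=\ell(u)+\ell(v)$, these are the cohomological constants. For longer $w$, neither of the methods above applies: saturation fails already for Grassmannians, and $c_{u,v}^w$ is an Euler characteristic rather than a number of intersection points. On the other hand, K.-H.~Nguyen-Dang and Z.~Wang \cite{NW} and Y.~Cid-Ruiz \cite{CidRuiz} recently showed that the monomials of single and double Grothendieck polynomials enjoy the same discrete convexity as those of Schubert polynomials. One might therefore expect the $K$-theoretic vanishing problem to be tractable too. To our knowledge, neither an efficient algorithm nor a hardness result was known.

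Call a permutation a \emph{Pieri cycle} if it has the form $s_{k+a-1}\cdots s_{k+1}s_k$ or $s_{k-a+1}\cdots s_{k-1}s_k$. A \emph{Pieri product} is a product of Pieri cycles that move pairwise disjoint intervals. Our main combinatorial theorem shows that structure constants count exact covers.

\begin{theorem}\label{thm:main}
Let $C_1,\dots,C_R$ be three-element subsets of $[3q]$, where $q\geq1$ and $R\geq\max(3,q)$. Put $M=R(6q+3)$. There are explicit permutations $u,v,w\in\symm_M$, computable in polynomial time and with $v$ a Pieri product, such that
\[
c_{u,v}^w=\#\big\{I\subseteq[R] : \text{the sets $C_r$ with $r\in I$ partition $[3q]$}\big\}.
\]
\end{theorem}

The proof uses the one-row case of a degree bound from the work of O.~Pechenik and M.~St.Denis \cite{PS} on Castelnuovo--Mumford regularity. They compute degrees of Grothendieck polynomials by solving a packing problem for set-valued tableaux: neighboring boxes of a row share at most one letter, so the entries can be pushed along the row, without loss, until an explicit optimum is reached. We use the one-row bound twice. First, with the letters replaced by whole alphabets, it says that a Pieri class has a limited \emph{surplus} to distribute among the factors of a product of flag varieties. Second, compared with the degree formula of O.~Pechenik, D.~Speyer, and A.~Weigandt \cite{PSW}, it says how much surplus a given factor must receive. We design factors that can be satisfied in two incomparable ways. The structure constant is then nonzero only if every degree bound is attained, and the ways of attaining them are the exact covers.

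From Theorem~\ref{thm:main} we obtain our main complexity result.

\begin{theorem}\label{thm:hard}
Let $u,v,w\in\symm_M$ be given in one-line notation.
\begin{enumerate}
\item Deciding whether $c_{u,v}^w\neq0$ is $\NP$-hard, and computing $c_{u,v}^w$ is $\sP$-hard.
\item When $v$ is required to be a Pieri product, these two problems are $\NP$-complete and $\sP$-complete, respectively.
\item Part \textup{(1)} also holds for the complete flag varieties of each of the types $B$, $C$, and $D$.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{PR2} has no $K$-theoretic analogue unless $\NP=\RP$. Moreover, unless $\NP=\coNP$, the vanishing of $c_{u,v}^w$ does not admit short, efficiently checkable certificates, such as a violated inequality from an efficiently recognizable Horn-type list. The closest earlier hardness result that we know is H.~Narayanan's theorem \cite{Narayanan} that computing Littlewood--Richardson coefficients is $\sP$-complete. There the partitions are written in binary, so the corresponding permutations may have exponential size, and vanishing is nonetheless easy.

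In Section~\ref{sec:background}, we fix conventions and collect known results. Section~\ref{sec:degrees} develops the degree bounds and applies them to a single factor. Section~\ref{sec:shuffle} assembles the factors to prove Theorem~\ref{thm:main}, and Section~\ref{sec:hard} deduces Theorem~\ref{thm:hard}. In Section~\ref{sec:grass}, we discuss cases that our construction does not reach.

\section{Background}\label{sec:background}

\subsection{Combinatorial background: Grothendieck polynomials and tableaux}
Permutations are composed as functions, so that $ws_i$ is obtained from $w$ by swapping the entries in positions $i$ and $i+1$. We view each $\symm_n$ inside $\symm_\infty$. Throughout,
\[
t_i\coloneqq1+x_i \qquad\text{and}\qquad \partial_if\coloneqq\frac{f-s_if}{x_i-x_{i+1}}.
\]

\begin{definition}[\cite{LascouxSch,FK}]\label{def:groth}
The \emph{Grothendieck polynomials} are determined by $\G_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ for the longest element $w_0\in\symm_n$, together with
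\[
\G_{ws_i}=\partial_i(t_{i+1}\G_w)\qquad\text{whenever } w(i)>w(i+1).
\]
\end{definition}

This is the sign-free normalization; the usual polynomial is $(-1)^{\ell(w)}\G_w(-x)$. The polynomials $\G_w$ for $w\in\symm_\infty$ form a basis of $\ZZ[x_1,x_2,\dots]$, and we write $[\G_w]f$ for the coefficient of $\G_w$ in $f$. With this notation,
\[
c_{u,v}^w=[\G_w](\G_u\G_v).
\]
We need three standard consequences of the pipe dream formula \cite{FK}. The coefficients of $\G_w$ are nonnegative. We have $\G_{\mathrm{id}}=1$, while every other $\G_w$ has constant term zero. Finally, if $v$ moves only integers that are at most $a$, and $v'$ moves only integers greater than $a$, then
\begin{equation}\label{eq:commuting}
\G_{vv'}=\G_v\G_{v'}.
\end{equation}

Following A.~Buch \cite{Buch}, a \emph{set-valued tableau} fills the boxes of a Young diagram with nonempty sets of letters, so that $\max A\leq\min B$ when $B$ follows $A$ in a row and $\max A<\min B$ when $B$ follows $A$ in a column. Its weight is the product of the variables indexed by all its entries. For a finite set $X$ of variables, let $H_a(X)$ be the sum of the weights of the tableaux on a row of $a$ boxes, and let $E_a(X)$ be the corresponding sum for a column. These polynomials are symmetric in $X$, and $H_0=E_0=1$. Abbreviate $H_a^{(k)}=H_a(x_1,\dots,x_k)$ and $E_a^{(k)}=E_a(x_1,\dots,x_k)$. By \cite{Buch}, they are the Grothendieck polynomials of the Pieri cycles:
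\begin{equation}\label{eq:pieri}
H_a^{(k)}=\G_{s_{k+a-1}\cdots s_{k+1}s_k},\qquad E_a^{(k)}=\G_{s_{k-a+1}\cdots s_{k-1}s_k}\quad(a\leq k).
\end{equation}
For $a>k$, we have $E_a^{(k)}=0$.

\begin{theorem}[{\cite[Theorem~1.1]{PSW}}]\label{thm:PSW}
Let $y\in\symm_n$, and let $L(i)$ be the length of a longest increasing subsequence of $y$ that begins with $y(i)$. Then the monomial $\prod_{i=1}^n x_i^{\,n-i+1-L(i)}$ appears in $\G_y$, and its degree is the degree of $\G_y$.
\end{theorem}

We extract coefficients with the operators
\[
D_if\coloneqq t_i\,\partial_if\qquad\text{and}\qquad \pi_if\coloneqq\partial_i(t_if).
\]
Both commute with multiplication by anything symmetric in $x_i$ and $x_{i+1}$. The next lemma is standard (compare \cite{FL}); we give the proof to fix conventions.

\begin{lemma}\label{lem:extract}
Let $y=s_{i_1}\cdots s_{i_\ell}$ be a reduced word in $\symm_n$, and let $f$ be a polynomial.
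\begin{enumerate}
\item If $i\geq1$ and $y(i)<y(i+1)$, then $[\G_{ys_i}]f=[\G_y](D_if)$.
\item We have $[\G_y]f=(D_{i_1}\cdots D_{i_\ell}f)|_{x=0}$. In particular, $[\G_y](fg)=0$ if $g$ is symmetric in $x_1,\dots,x_n$ with constant term zero.
\item Put $t^\rho=t_1^{n-1}t_2^{n-2}\cdots t_{n-1}$. If $f=t^\rho g$ for a Laurent polynomial $g$ in the $t_i$, then $[\G_y]f=(\pi_{i_1}\cdots\pi_{i_\ell}g)|_{x=0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Leibniz rule gives $D_if=\partial_i(t_{i+1}f)+f$. Hence
\begin{equation}\label{eq:D}
D_i\G_w=\G_{ws_i}+\G_w\qquad\text{if } w(i)>w(i+1).
\end{equation}
If instead $w(i)<w(i+1)$, then $\G_w$ lies in the image of $\partial_i$, so $D_i\G_w=0$. This proves (1). Iterating (1) gives (2), since $[\G_{\mathrm{id}}]f$ is the constant term of $f$. For (3), note that if $i<n$, then $t^\rho$ is $t_i$ times a monomial symmetric in $t_i$ and $t_{i+1}$. Thus $D_i(t^\rho g)=t^\rho\pi_ig$, and we may apply (2).
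\end{proof}

\subsection{Geometric background: Schubert classes and Richardson varieties}\label{sec:geometry}
The facts in this subsection may be found in \cite{FL,Brion,BrionLectures}. A permutation $w\in\symm_M$ determines the coordinate flag whose $i$th subspace is spanned by $e_{w(1)},\dots,e_{w(i)}$. Let $X_w$ and $X^w$ be the closures of the orbits of this flag under the upper and the lower triangular matrices. Then $\dim X_w=\operatorname{codim}X^w=\ell(w)$. Write $\OO_w$ and $\OO^w$ for their structure sheaves.

Let $\mathcal{L}_i=F_i/F_{i-1}$ be the tautological line bundles. The ring homomorphism
\[
\kappa\colon\ZZ[x_1,x_2,\dots]\to K(\Fl_M),\qquad \kappa(t_i)=\begin{cases}[\mathcal{L}_i],&\text{if } i\leq M;\\ 1,&\text{if } i>M,\end{cases}
\]
sends $\G_w$ to $(-1)^{\ell(w)}[\OO^w]$ for $w\in\symm_M$, and to zero for all other $w$.

For $u\leq w$ in Bruhat order, the \emph{Richardson variety} $X^u\cap X_w$ is reduced and irreducible of dimension $\ell(w)-\ell(u)$, and its structure sheaf has class $[\OO^u]\cdot[\OO_w]$. The Euler characteristic $\chi([\OO^u]\cdot[\OO_w])$ is $1$ if $u\leq w$, and is $0$ otherwise. Consequently, for every polynomial $f$,
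\begin{equation}\label{eq:euler}
\chi\big(\kappa(f)\cdot[\OO_w]\big)=\sum_{z\leq w}(-1)^{\ell(z)}[\G_z]f.
\end{equation}
Every multiple of $[\OO^u]$ is supported on $X^u$, so it is a combination of classes $[\OO^z]$ with $z\geq u$. Lastly, Brion's positivity theorem implies that any product of Grothendieck polynomials is a nonnegative combination of Grothendieck polynomials.

\section{Degrees of products of Pieri classes}\label{sec:degrees}

In this section, we first bound the surplus of a set-valued tableau with one row or one column. We then attach a permutation to each set $T$, and determine which distributions of surplus allow its Grothendieck polynomial to appear in a product of Pieri classes.

For $\bi=(i_1,\dots,i_R)\in\ZZ_{\geq0}^R$, let $|\bi|$ be the sum of the entries and let $s(\bi)$ be the number of nonzero entries. The \emph{surplus} of $\bi$ is
\[
\sur(\bi)\coloneqq|\bi|-s(\bi)=\sum_r\max(i_r-1,0).
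\]
The identity below is an iterate of Buch's coproduct formula for special classes \cite{Buch}.

\begin{lemma}\label{lem:surplus}
Let $a\geq1$, and let $X$ be the disjoint union of finite sets of variables $X_1,\dots,X_R$. Then
\[
H_a(X)=\sum_{\bi\neq0}\binom{s(\bi)-1}{|\bi|-a}\prod_{r=1}^RH_{i_r}(X_r),
\]
and the same identity holds with $E$ in place of $H$. The binomial coefficient is $0$ if $\sur(\bi)>a-1$, and is $1$ if $\sur(\bi)=a-1$.
\end{lemma}
\begin{proof}
By symmetry, we may order the letters so that $X_1<X_2<\dots<X_R$. In a tableau on a row or column of $a$ boxes, the boxes containing letters of $X_r$ form an interval, say of length $i_r$. Keeping only these letters gives a tableau on a row or column of $i_r$ boxes. Two consecutive nonempty intervals either abut or share exactly one box.

Conversely, any $R$ such tableaux can be concatenated, with a free choice of whether to share a box at each of the $s(\bi)-1$ junctions. The result has $a$ boxes precisely when $|\bi|-a$ junctions are shared. This proves the identity. The last assertion follows from $|\bi|-a=s(\bi)-1+\big(\sur(\bi)-(a-1)\big)$.
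\end{proof}

\begin{example}
For $a=R=2$, the polynomial $H_2(X_1\cup X_2)$ equals
\[
H_1(X_1)H_1(X_2)+H_2(X_1)+H_2(X_2)+H_2(X_1)H_1(X_2)+H_1(X_1)H_2(X_2).
\]
Both alphabets may receive a box, but at most one of them may receive two.
\end{example}

For $l=1$, the first statement of the next corollary is the upper bound in the one-row case of \cite[Theorem~5.5]{PS}.

\begin{corollary}\label{cor:degree}
If $a\geq1$ and $l\leq k$, then $H_a^{(k)}$ has degree at most $(k-l+1)+(a-1)$ in the variables $x_l,\dots,x_k$. Moreover,
\begin{equation}\label{eq:sums}
1+H_1^{(k)}=1+E_1^{(k)}=t_1\cdots t_k,\qquad H_1^{(k)}+H_2^{(k)}=t_1\cdots t_k\,(x_1+\dots+x_k).
\end{equation}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:surplus} with each $X_r$ a single variable. For $\alpha\neq0$, the coefficient of $x^\alpha$ in $H_a^{(k)}$ is $\binom{s(\alpha)-1}{|\alpha|-a}$. Thus every exponent that occurs has surplus at most $a-1$, which gives the degree bound.

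The first identity in \eqref{eq:sums} counts fillings of a single box. For the second, the coefficient of $x^\alpha$ on the left is $\binom{s(\alpha)}{|\alpha|-1}$. This is $s(\alpha)$ if $\sur(\alpha)=0$, is $1$ if $\sur(\alpha)=1$, and is $0$ otherwise. The right side has the same coefficients.
\end{proof}

For the rest of this section, fix $m\geq1$, put $n=m+2$, and fix a nonempty set
\[
T=\{k_1<\dots<k_d\}\subseteq[m].
\]

\begin{definition}\label{def:gadget}
Define $y_T\in\symm_n$ as follows. The positions $k_1,\dots,k_d,n$ receive the values $n,n-1,\dots,n-d$, in this order. The remaining positions receive the values $n-d-1,\dots,2,1$, from left to right. Set $z_T\coloneqq y_Ts_n\in\symm_{n+1}$.
\end{definition}

The permutation $y_T$ is \emph{inverse fireworks} in the sense of \cite{PSW}. Passing from $y_T$ to $z_T$ has the effect of absorbing one box of a column class.

\begin{lemma}\label{lem:peel}
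Let $f\in\ZZ[x_1,\dots,x_m]$. Then $[\G_{z_T}]f=0$, and for every $j\geq1$,
\[
[\G_{z_T}]\big(E_j^{(n)}f\big)=[\G_{y_T}]\big(E_{j-1}^{(n-1)}f\big).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:extract}(1) with $i=n$. The first claim holds because $D_nf=0$. For the second, both sides vanish if $j>n$. If $j\leq n$, then \eqref{eq:pieri} and \eqref{eq:D} give
\[
D_n\big(E_j^{(n)}f\big)=\big(E_{j-1}^{(n-1)}+E_j^{(n)}\big)f.
\]
The term $E_j^{(n)}f$ contributes nothing to the coefficient of $\G_{y_T}$, by Lemma~\ref{lem:extract}(2).
\end{proof}

We now compare degrees to obtain a necessary condition for $\G_{y_T}$ to appear.

\begin{lemma}\label{lem:necessary}
Let $i_1,\dots,i_m\in\{0,1,2\}$, and put $F=\{k:i_k=2\}$. If
\[
[\G_{y_T}]\prod_{k=1}^mH_{i_k}^{(k)}\neq0,
\]
then $|F\cap[l,m]|\geq|T\cap[l,m]|$ for every $l\in[m]$. In particular, $|F|\geq|T|$.
\end{lemma}
\begin{proof}
The product $f=\prod_kH_{i_k}^{(k)}$ is a nonnegative combination of Grothendieck polynomials, each of which has nonnegative coefficients. Hence every monomial of $\G_{y_T}$ appears in $f$.

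The permutation $y_T$ consists of two decreasing subsequences, and the one with the larger values occupies the positions $T\cup\{n\}$. In the notation of Theorem~\ref{thm:PSW}, we therefore have $L(i)=1$ for $i\in T\cup\{n\}$, and $L(i)=2$ otherwise. It follows that $f$ contains the monomial
\[
\prod_{i=1}^mx_i^{m+1-i}\cdot\prod_{i\in T}x_i.
\]
The degree of this monomial in $x_l,\dots,x_m$ is $\binom{m-l+2}{2}+|T\cap[l,m]|$.

On the other hand, the factors of $f$ with $k<l$ do not involve these variables. By Corollary~\ref{cor:degree}, the degree of $f$ in them is at most
\[
\sum_{k=l}^m(k-l+1)+|F\cap[l,m]|=\binom{m-l+2}{2}+|F\cap[l,m]|.
\]
Comparing the two degrees proves the lemma.
\end{proof}

Next, we evaluate two extremal cases exactly. In the first, the row classes supply just the surplus that Lemma~\ref{lem:necessary} demands. In the second, they supply none, and the column class supplies one unit.

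\begin{lemma}\label{lem:extremal}
We have
\begin{align}
[\G_{z_T}]\Big(E_1^{(n)}\prod_{k\in T}H_2^{(k)}\prod_{k\in[m]\setminus T}\big(1+H_1^{(k)}\big)\Big)&=1,\label{eq:rowpaid}\\
[\G_{z_T}]\Big(E_2^{(n)}\prod_{k=1}^m\big(1+H_1^{(k)}\big)\Big)&=1.\label{eq:colpaid}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:sums}, the polynomial $P\coloneqq\prod_{k=1}^m(1+H_1^{(k)})$ satisfies $t_1\cdots t_{n-1}P=t^\rho$, with $t^\rho$ as in Lemma~\ref{lem:extract}.

We begin with \eqref{eq:colpaid}. By Lemma~\ref{lem:peel}, its left side is
\[
[\G_{y_T}]\big(E_1^{(n-1)}P\big)=[\G_{y_T}]t^\rho-[\G_{y_T}]P.
\]
The first term is $1$ by Lemma~\ref{lem:extract}(3), since $\pi_i1=1$. The second is $0$ by Lemma~\ref{lem:necessary}, since $T$ is nonempty.

For \eqref{eq:rowpaid}, Lemma~\ref{lem:peel} lets us delete $E_1^{(n)}$ and replace $z_T$ by $y_T$. We may then replace each $H_2^{(k)}$ by $H_1^{(k)}+H_2^{(k)}$, because every new term has $|F|<|T|$ and contributes zero by Lemma~\ref{lem:necessary}. Write $h_k=x_1+\dots+x_k$. By \eqref{eq:sums}, the left side of \eqref{eq:rowpaid} is now the coefficient of $\G_{y_T}$ in
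\[
P\,h_{k_1}\cdots h_{k_d}=t^\rho\,(t_1\cdots t_n)^{-1}\cdot t_n\,h_{k_1}\cdots h_{k_d}.
\]
The factor $(t_1\cdots t_n)^{-1}$ commutes with $\pi_1,\dots,\pi_{n-1}$ and equals $1$ at $x=0$. By Lemma~\ref{lem:extract}(3), it remains to apply the operators $\pi_i$ to $t_nh_{k_1}\cdots h_{k_d}$ along a reduced word for $y_T$.

For $j\in[d]$, put $p_j=n-d+j$ and $c_j=s_{p_j-1}s_{p_j-2}\cdots s_{k_j}$. Note that $k_j\leq m-(d-j)=p_j-2$. The permutation $c_1c_2\cdots c_d$ sends $k_j$ to $p_j$ and is increasing on $[n]\setminus T$. Its length is $\sum_j(p_j-k_j)$, so this word is reduced. Let $\eta$ be the permutation that reverses each of the intervals $[1,n-d-1]$ and $[n-d+1,n]$. Then
\[
y_T=\eta\,c_1c_2\cdots c_d,
\]
and the lengths add, since $c_1\cdots c_d$ lists the values in each of these intervals in increasing order.

We claim that
\begin{equation}\label{eq:sweep}
\pi_{p_j-1}\cdots\pi_{k_j}\big(t_{p_j}\cdots t_n\cdot h_{k_1}\cdots h_{k_j}\big)=t_{p_j-1}t_{p_j}\cdots t_n\cdot h_{k_1}\cdots h_{k_{j-1}}.
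\end{equation}
Write $p=p_j$ and $k=k_j$. The factors $h_{k_1},\dots,h_{k_{j-1}}$ and $t_{p+1},\dots,t_n$ commute with all the operators in \eqref{eq:sweep}, and $t_p$ commutes with all but $\pi_{p-1}$. We have $h_k=t_1+\dots+t_k-k$, while $\pi_i1=1$ and $\pi_it_i=t_i+t_{i+1}$. Hence
\[
\pi_{p-2}\cdots\pi_k\,h_k=t_1+\dots+t_{p-1}-k.
\]
Finally, $\pi_{p-1}(t_pg)=t_{p-1}t_p\,\partial_{p-1}g$ for every $g$, and $\partial_{p-1}$ sends the last displayed polynomial to $1$. This proves the claim.

Applying \eqref{eq:sweep} for $j=d,d-1,\dots,1$ turns $t_nh_{k_1}\cdots h_{k_d}$ into $t_{n-d}\cdots t_n$. A reduced word for $\eta$ does not use $s_{n-d-1}$, so the remaining operators fix this monomial. Its value at $x=0$ is $1$.
\end{proof}

\begin{example}
Let $m=3$ and $T=\{1,3\}$. Then $y_T=52413$ and $z_T=524163$, and the monomial used in the proof of Lemma~\ref{lem:necessary} is $x_1^4x_2^2x_3^2$. We have $y_T=(s_1s_4)(s_3s_2s_1)(s_4s_3)$, and the computation in Lemma~\ref{lem:extremal} reads
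\[
t_5\,x_1(x_1+x_2+x_3)\xmapsto{\ \pi_4\pi_3\ }t_4t_5\,x_1\xmapsto{\ \pi_3\pi_2\pi_1\ }t_3t_4t_5\xmapsto{\ \pi_1\pi_4\ }t_3t_4t_5.
\]
\end{example}

\begin{remark}
Lemmas~\ref{lem:necessary} and~\ref{lem:extremal} say that one unit of surplus in the column class can replace $|T|$ units in the row classes. This is a purely $K$-theoretic effect. In cohomology all classes are homogeneous, so boxes can only be traded one for one.
\end{remark}

\section{Shuffled flags and proof of Theorem~\ref{thm:main}}\label{sec:shuffle}

We now combine $R$ independent copies of the construction of Section~\ref{sec:degrees} into one structure constant.

\subsection{Shuffles}
Fix positive integers $R$ and $N$, and put $M=RN$. For $z_1,\dots,z_R\in\symm_N$, define $\sigma(z_1,\dots,z_R)\in\symm_M$ by
\[
R(k-1)+r\longmapsto N(r-1)+z_r(k)\qquad(k\in[N],\ r\in[R]).
\]
Let $u=\sigma(\mathrm{id},\dots,\mathrm{id})$. This is the shortest element of the coset $(\symm_N\times\dots\times\symm_N)u$, which is the image of $\sigma$. Therefore $\sigma(z_1,\dots,z_R)$ has length $\ell(u)+\sum_r\ell(z_r)$, and the Bruhat interval from $u$ to it consists of the permutations $\sigma(z'_1,\dots,z'_R)$ with $z'_r\leq z_r$ for all $r$.

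Correspondingly, we split $x_1,\dots,x_M$ into $R$ alphabets $x^{(1)},\dots,x^{(R)}$ by setting $x_k^{(r)}=x_{R(k-1)+r}$ for $k\in[N]$. The next lemma is a version of the pattern formulas of N.~Bergeron and F.~Sottile \cite{BS} in cohomology, and of C.~Lenart, S.~Robinson, and F.~Sottile \cite{LRS} in $K$-theory. We prove it in the form that we need.

\begin{lemma}\label{lem:shuffle}
Let $w=\sigma(z_1,\dots,z_R)$ and $f_1,\dots,f_R\in\ZZ[x_1,\dots,x_N]$. Then
\[
[\G_w]\Big(\G_u\prod_{r=1}^Rf_r\big(x^{(r)}\big)\Big)=\prod_{r=1}^R[\G_{z_r}]f_r.
\]
\end{lemma}
\begin{proof}
Write $\CC^M=V_1\oplus\dots\oplus V_R$, where $V_r$ is spanned by $e_{N(r-1)+1},\dots,e_{Nr}$. Define a closed embedding $\iota\colon\prod_r\Fl(V_r)\to\Fl_M$ by sending $(F^{(1)},\dots,F^{(R)})$ to the flag with
\[
F_{R(k-1)+r}=F_k^{(1)}\oplus\dots\oplus F_k^{(r)}\oplus F_{k-1}^{(r+1)}\oplus\dots\oplus F_{k-1}^{(R)}.
\]
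Then $\iota^*\mathcal{L}_{R(k-1)+r}$ is the $k$th tautological line bundle of the $r$th factor.

The map $\iota$ is equivariant for $\prod_r\GL(V_r)$, and it sends the tuple of coordinate flags of $z_1,\dots,z_R$ to the coordinate flag of $w$. Using upper triangular matrices, we see that $\iota(\prod_rX_{z_r})\subseteq X_w$. Using lower triangular matrices and the identity permutations, we see that the whole image of $\iota$ lies in $X^u$. Both $\iota(\prod_rX_{z_r})$ and $X^u\cap X_w$ are irreducible of dimension $\ell(w)-\ell(u)$, so they coincide.

Put $f=\prod_rf_r(x^{(r)})$. The projection and K\"unneth formulas now give
\[
\chi\big(\kappa(f)\cdot[\OO^u]\cdot[\OO_w]\big)=\prod_{r=1}^R\chi\big(\kappa(f_r)\cdot[\OO_{z_r}]\big),
\]
where the factors on the right are computed on $\Fl_N$. Expand both sides by \eqref{eq:euler}. Since $[\OO^u]=(-1)^{\ell(u)}\kappa(\G_u)$, we obtain
\[
\sum_{u\leq w'\leq w}(-1)^{\ell(w')-\ell(u)}[\G_{w'}](\G_uf)=\sum_{z'_1\leq z_1,\,\dots,\,z'_R\leq z_R}\ \prod_{r=1}^R(-1)^{\ell(z'_r)}[\G_{z'_r}]f_r.
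\]
The index sets correspond under $\sigma$, and so do the signs. The lemma follows by induction on $\sum_r\ell(z_r)$.
\end{proof}

\subsection{Counting exact covers}
Let $C_1,\dots,C_R\subseteq[3q]$ be as in Theorem~\ref{thm:main}. Set
\[
m=6q,\qquad n=m+2,\qquad N=n+1,\qquad b=R-q+1.
\]
We symmetrize the given sets by putting
\[
T_r\coloneqq C_r\cup\{m+1-c:c\in C_r\}\subseteq[m].
\]
Each $T_r$ has six elements, and these sum to $3(m+1)$. A subfamily of the $T_r$ partitions $[m]$ if and only if the corresponding $C_r$ partition $[3q]$.

\begin{definition}\label{def:uvw}
Define three permutations in $\symm_{RN}$ by
\begin{align*}
u&=\sigma(\mathrm{id},\dots,\mathrm{id}),\\
v&=(s_{R+1}s_R)(s_{2R+1}s_{2R})\cdots(s_{mR+1}s_{mR})\cdot(s_{nR-b+1}\cdots s_{nR-1}s_{nR}),\\
w&=\sigma(z_{T_1},\dots,z_{T_R}).
\end{align*}
\end{definition}

These can clearly be written down in polynomial time. The cycles of $v$ move the intervals $[kR,kR+2]$ for $k\in[m]$, together with the interval $[(m+1)R+q,\,nR+1]$. Because $R\geq3$, these intervals are pairwise disjoint. Thus $v$ is a Pieri product, and \eqref{eq:commuting} and \eqref{eq:pieri} give
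\begin{equation}\label{eq:Gv}
\G_v=E_b^{(nR)}\prod_{k=1}^mH_2^{(kR)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables $x_1,\dots,x_{kR}$ are exactly the first $k$ variables of each of the $R$ alphabets. Expand each factor of \eqref{eq:Gv} by Lemma~\ref{lem:surplus}, and then apply Lemma~\ref{lem:shuffle}. This yields
\begin{equation}\label{eq:bigsum}
c_{u,v}^w=\sum\gamma\cdot\prod_{r=1}^R[\G_{z_{T_r}}]\Big(E_{j_r}^{(n)}\prod_{k=1}^mH_{i_{k,r}}^{(k)}\Big).
\end{equation}
The sum is over nonzero vectors $\mathbf{j}=(j_1,\dots,j_R)$ and $\bi_k=(i_{k,1},\dots,i_{k,R})$, for $k\in[m]$, satisfying
\begin{equation}\label{eq:budgets}
\sur(\mathbf{j})\leq R-q\qquad\text{and}\qquad\sur(\bi_k)\leq1.
\end{equation}
The weight $\gamma$ is a product of binomial coefficients, and $\gamma=1$ whenever equality holds throughout \eqref{eq:budgets}. We first identify the terms that can be nonzero, and then add them up.

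\medskip
\noindent{\sf (Step 1: Every nonzero term comes from an exact cover):}
Fix a nonzero term of \eqref{eq:bigsum}, and put $F_r=\{k:i_{k,r}=2\}$. By \eqref{eq:budgets}, every $i_{k,r}$ is at most $2$, and the sets $F_1,\dots,F_R$ are pairwise disjoint.

By Lemma~\ref{lem:peel}, every $j_r$ is positive. Let $I=\{r:j_r=1\}$. Each $r\notin I$ contributes at least $1$ to $\sur(\mathbf{j})$, so $|I|\geq q$. For $r\in I$, Lemmas~\ref{lem:peel} and~\ref{lem:necessary} give
\begin{equation}\label{eq:tails}
|F_r\cap[l,m]|\geq|T_r\cap[l,m]|\qquad\text{for all }l\in[m].
\end{equation}
In particular, $|F_r|\geq6$. Since $m=6q$, it follows that $|I|=q$ and that the sets $F_r$ with $r\in I$ partition $[m]$. Consequently, for each $r\notin I$, we have $F_r=\varnothing$ and $j_r=2$.

Now sum \eqref{eq:tails} over all $l\in[m]$ and $r\in I$. The left side becomes
\[
\sum_{r\in I}\sum_{k\in F_r}k=\frac{m(m+1)}{2}=3q(m+1),
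\]
and the right side becomes $\sum_{r\in I}\sum_{k\in T_r}k=3q(m+1)$. So every inequality in \eqref{eq:tails} is an equality, which means that $F_r=T_r$ for $r\in I$. Hence the sets $T_r$ with $r\in I$ partition $[m]$.

\medskip
\noindent{\sf (Step 2: Every exact cover contributes $1$):}
Fix $I$ such that the sets $T_r$ with $r\in I$ partition $[m]$. By Step 1, the terms that can be nonzero for this $I$ are the following. We have $j_r=1$ for $r\in I$, and $j_r=2$ for $r\notin I$. We have $i_{k,r}=2$ when $r\in I$ and $k\in T_r$. Every other $i_{k,r}$ is a free choice from $\{0,1\}$.

All these terms attain equality in \eqref{eq:budgets}, so they have $\gamma=1$. Their sum therefore factors over $r$. The factor for $r\in I$ is the left side of \eqref{eq:rowpaid} with $T=T_r$, and the factor for $r\notin I$ is the left side of \eqref{eq:colpaid} with $T=T_r$. By Lemma~\ref{lem:extremal}, every factor is $1$.

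\medskip
Thus $c_{u,v}^w$ is the number of exact covers, as claimed.
\end{proof}

\section{Hardness and proof of Theorem~\ref{thm:hard}}\label{sec:hard}

The problem \emph{exact cover by $3$-sets} asks whether a given family of three-element subsets of $[3q]$ has a subfamily that partitions $[3q]$. It is $\NP$-complete \cite[Problem~SP2]{GJ}, and counting its solutions is $\sP$-complete \cite{HMRS}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An instance with fewer than $\max(3,q)$ sets can be solved directly. For every other instance, Theorem~\ref{thm:main} produces in polynomial time a structure constant equal to the number of solutions. This proves (1), together with the hardness assertions in (2).

To finish (2), we show that computing $c_{u,v}^w$ is in $\sP$ when $v$ is a Pieri product; the decision problem is then in $\NP$. The Pieri formula of C.~Lenart and F.~Sottile \cite{LenartSottile} expresses each constant $c_{z,c}^{z'}$, for $c$ a Pieri cycle, as the number of marked saturated Bruhat chains from $z$ to $z'$ that satisfy explicit conditions, checkable in polynomial time. (The two kinds of Pieri cycle are exchanged by conjugation with $w_0$, which preserves structure constants.) By \eqref{eq:commuting}, we may multiply $\G_u$ by the cycles of $v$ one at a time. So $c_{u,v}^w$ counts concatenations of such chains that lead from $u$ to $w$. These have total length at most $\binom{M}{2}$, as required.

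For (3), let $G$ be $\mathrm{SO}_{2M+1}$, $\mathrm{Sp}_{2M}$, or $\mathrm{SO}_{2M}$, and let $P\supset B$ be a parabolic subgroup with Levi factor $\GL_M$. Then $P/B\cong\Fl_M$ is a Schubert variety in $G/B$, and $\symm_M$ is a parabolic subgroup of the Weyl group. By the analogue for $G/B$ of the facts on Richardson varieties in Section~\ref{sec:geometry}, the restriction homomorphism $K(G/B)\to K(P/B)$ sends $[\OO^z]$ to the corresponding Schubert class of $\Fl_M$ if $z\in\symm_M$, and to zero otherwise. Hence the structure constants of $G/B$ indexed by $u,v,w\in\symm_M$ are those of \eqref{eq:constants}, and (3) follows from (1).
\end{proof}

\section{The case of Grassmannians}\label{sec:grass}

The permutation $v$ of Definition~\ref{def:uvw} has $6q+1$ descents, so our proof needs flags with arbitrarily many steps. It does not decide the complexity of the vanishing problem for Grassmannians, or for partial flag varieties with a bounded number of steps. For Grassmannians with the partitions written in unary, nonvanishing is in $\NP$ by Buch's Littlewood--Richardson rule \cite{Buch}, and we do not know whether it is $\NP$-complete.

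The obstacle lies in Lemma~\ref{lem:extremal}. There, a single unit of column surplus replaces a set of row surpluses that we are free to prescribe, and the prescription is recorded by row classes in different numbers of variables. On a Grassmannian, all special classes are symmetric in the same variables, and we have not found a substitute for this construction.

Our reduction also lets the excess $\ell(w)-\ell(u)-\ell(v)$ grow with the instance, whereas vanishing in excess zero is decided efficiently by \cite{PR2}. It would be interesting to know whether the problem stays tractable for each fixed positive excess.

\end{document}
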